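\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\qed}{\hfill$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
Simulations of the leaky integrate-and-fire model with Gaussian noise have suggested that scale-free avalanches and temporal complexity, identified with a Mittag-Leffler survival probability, appear at the same coupling. Here we prove such a coincidence for the globally coupled network of $N$ neurons at its critical coupling $K\simeq 1/N$. The leak, the noise intensity, the suprathreshold input and the initial state are arbitrary. In the long-run record of avalanches larger than $N^a$, with $1/2<a<2/3$, sizes and durations have the exponents $3/2$ and $2$ and obey the crackling-noise relation as $N\to\infty$. The same avalanches form a renewal process, whose survival probability is exactly the Mittag-Leffler function of index $1/3$, with an explicit scale. We conclude that in this network the two signatures have one origin: they are the negative and the positive excursions of a single Brownian path.
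\end{abstract}

\title{Neuronal Avalanches and Temporal Complexity: An Exact Meeting Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Power laws in neural activity are commonly read as evidence that the brain operates near a critical point. The best known example is given by neuronal avalanches \cite{Beggs}. Their sizes and durations follow $p(S)\sim S^{-\tau}$ and $p(T)\sim T^{-\beta}$, with $\langle S\rangle(T)\sim T^{1/z}$, and scaling theory requires $(\beta-1)/(\tau-1)=1/z$ \cite{Sethna,Friedman}. Since non-critical networks can also produce power laws \cite{Touboul}, independent indicators are of interest.

One proposal is \textit{temporal complexity}: the events of a critical network should form a renewal process with a Mittag-Leffler (ML) survival probability of index $\alpha<1$. In lattice simulations of the leaky integrate-and-fire model (LIFM) with discrete noise, the two indicators pointed to different couplings \cite{Zare}. Dehghani-Habibabadi \textit{et al.} \cite{Source} then used Gaussian noise and found that they agree. Their evidence consists of fits for at most 400 neurons, with a critical point located by inspection. It leaves open whether the ML form is exact, what its index is, and why it should accompany avalanches.

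Exact results cover parts of this question. Globally coupled, slowly driven threshold units have $\tau=3/2$ at the conservative coupling \cite{Eurich}. Intervals between avalanches have been derived for a driven two-state network \cite{Hartley}. Thresholding a signal can create power-law quiet times \cite{Laurson}, and the ML law is known to arise by thinning a renewal process that is already assumed to have a heavy tail \cite{Gorenflo,Corral}. For the globally coupled LIFM with Gaussian noise, Delarue \textit{et al.} \cite{DIRT} studied the mean-field limit, at fixed coupling and over finite times. That limit does not resolve avalanches of size $o(N)$.

The closest work concerns a different system. Dembo and Tsai \cite{DT} considered a front that advances by one unit for each random walker it absorbs. When the walkers start independently at the critical density, they proved that the rescaled time to reach position $u$ converges to a multiple of $\int_0^u W_+$, where $W$ is a Brownian motion. Blore, Flynn and Hambly \cite{BFH} proved this for Brownian particles started from a Poisson process. The integral, and the comparison of a front with straight lines, are their ideas, and both are used below. In their setting, however, criticality and the path $W$ are supplied by the initial condition, and each particle is met once. A network meets each neuron again and again, and the leak makes the positions of the neurons depend on the whole firing history.

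In this study we show that the globally coupled LIFM produces the critical state by its own dynamics, from every initial condition, and we determine the joint long-run law of avalanche sizes, durations and waiting times. To our knowledge this is the first derivation of the ML survival probability together with the avalanche exponents in an integrate-and-fire network. We first compute the limiting law. We then describe the model and state the theorem. Finally we prove it, treating first the passage of time and then the avalanches.

\section{The Mittag-Leffler Survival Probability from Brownian Excursions}
\label{sec:ml}

The ML function is $E_\alpha(Z)=\sum_{k\ge0}Z^k/\Gamma(1+k\alpha)$. For $\alpha<1$, the survival probability $\Psi(t)=E_\alpha(-(\lambda t)^\alpha)$ behaves as a stretched exponential at short times and as $t^{-\alpha}$ at long times. Its Laplace transform is
\begin{equation}\label{ml}
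\hat\Psi(p)=\frac{1}{p+\lambda^\alpha p^{1-\alpha}} .
\end{equation}
This is the form fitted in \cite{Source}, without the truncation parameter.

Let $W$ be a standard Brownian motion started at $0$, and call a negative excursion \textit{long} if its length exceeds $1$. Let $(u_j,u_j+\mathcal S_j)$ be the $j$th long excursion. As in the theory of critical random graphs \cite{Aldous}, its length will represent a size. Define
\begin{equation}\label{triple}
\mathcal T_j=\int_{u_j+\mathcal S_j/4}^{u_j+3\mathcal S_j/4}\frac{du}{|W(u)|},\qquad
\mathcal U_j=2\int_{u_j+\mathcal S_j}^{u_{j+1}}W_+(u)\,du .
\end{equation}

We use It\^o's excursion theory (\cite{RY}, Chap.~XII). Indexed by local time, the excursions form a Poisson process. For each sign, those longer than $u$ have rate $(2\pi u)^{-1/2}$, and those higher than $y$ have rate $1/(2y)$. An excursion of given length is a rescaled copy of the normalized excursion $\mathbf e$. Therefore the triples $(\mathcal S_j,\mathcal T_j,\mathcal U_j)$ are independent and have a common law $\nu$, under which
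\begin{equation}\label{size}
\Pb(\mathcal S>u)=u^{-1/2}\quad(u\ge1),\qquad
\mathcal T=\xi\sqrt{\mathcal S},\qquad \xi=\int_{1/4}^{3/4}\frac{du}{\mathbf e(u)} ,
\end{equation}
and $\mathcal S$, $\xi$, $\mathcal U$ are independent.

To find the law of $\mathcal U$, let $f(y)$ be the mean of $\exp(-2p\int W)$ for a path started at $y>0$ and stopped at $0$. It is the decaying solution of $f''=4pyf$ with $f(0)=1$, namely $f(y)=\mathrm{Ai}((4p)^{1/3}y)/\mathrm{Ai}(0)$. Twice the positive area, as a function of local time, is thus a subordinator with Laplace exponent
\[
\Phi(p)=\lim_{y\to0}\frac{1-f(y)}{2y}=\frac{\Gamma(2/3)}{2\Gamma(1/3)}\,(12p)^{1/3}.
\]
The local time between two long excursions is exponential with rate $(2\pi)^{-1/2}$, and it is independent of the positive excursions. Hence $\Ex e^{-p\mathcal U}=1/(1+\sqrt{2\pi}\,\Phi(p))$. The survival probability has transform $(1-\Ex e^{-p\mathcal U})/p$, which is Eq.~\eqref{ml} with $\alpha=1/3$:
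\begin{equation}\label{wait}
\Pb(\mathcal U>t)=E_{1/3}\big(-(\lambda_0t)^{1/3}\big),\qquad
\lambda_0=\frac1{12}\Big(\frac2\pi\Big)^{3/2}\frac{\Gamma(1/3)^3}{\Gamma(2/3)^3}\approx0.33 .
\end{equation}

The exponents follow from Eq.~\eqref{size}. We have $\Ex\xi<\infty$, since $\mathbf e(u)$ is a multiple of the length of a three-dimensional Gaussian vector, and $\Ex\xi^{-1}\le2\,\Ex\max\mathbf e<\infty$. The density of $\mathcal T$ at $d$ is $d^{-2}\Ex[\xi;\xi<d]$. The mean of $\mathcal S$ given $\mathcal T=d$ is $d^2\,\Ex[\xi^{-1};\xi<d]/\Ex[\xi;\xi<d]$. Thus
\begin{equation}\label{exps}
\tau=3/2,\qquad\beta=2,\qquad 1/z=2,
\end{equation}
and the scaling relation holds.

\section{Model Description}

Below the threshold $1$, the membrane potentials obey
\begin{equation}\label{lif}
dV_i=(I-\gamma V_i)\,dt+\sigma\,dB_i,\qquad i=1,\dots,N,
\end{equation}
with independent Brownian motions $B_i$. As in \cite{Source}, the input is suprathreshold: $I>\gamma\ge0$ and $\sigma>0$. When a neuron fires, its potential is lowered by $1$ and every other potential is raised by $K$. A neuron that reaches the threshold by diffusion is thus reset to $0$, while one that is pushed across keeps its overshoot. Up to a change of voltage unit, this is the network of \cite{DIRT}.

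An \textit{avalanche} is the instantaneous cascade started by one diffusive crossing. That crossing is its first generation. The neurons brought to threshold by the spikes of one generation form the next. We number the spikes generation by generation, and by neuron label within a generation. The size $S$ is the number of spikes. The duration $T$ is the number of generations that contain a spike whose rank in the avalanche lies between $S/4$ and $3S/4$.

A spike conserves the total potential at $K_c=1/(N-1)$. We work in the window
\begin{equation}\label{window}
K=\frac1{N-1+\Delta},\qquad \Delta>0\text{ fixed},
\end{equation}
which contains $K=1/N$.

\begin{theorem}\label{thm}
Fix $I,\gamma,\sigma,\Delta$ as above and $a\in(1/2,2/3)$, and put $s=N^a$. Start from any potentials in $[0,1)$ and record the network during $[t_N,2t_N]$, where $t_N\ge(\log N)^3$. Call an avalanche large if $S\ge s$. Let $S_j,T_j$ be the size and duration of the $j$th large avalanche, and $U_j$ the time until the next one. For every $k\ge1$, the empirical distribution of $k$ consecutive triples
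\[
\Big(\frac{S_j}{s},\ \frac{T_j}{\sqrt s},\ \frac{\sigma^2U_j}{K^2s^{3/2}}\Big)
\]
converges weakly, in probability, to $\nu^{\otimes k}$ as $N\to\infty$.
\end{theorem}

In the limit, then, the large avalanches have the exponents \eqref{exps}. They form a renewal process, independent of their sizes, with
\begin{equation}\label{main}
\Psi(t)=E_{1/3}\big(-(\lambda t)^{1/3}\big),\qquad \lambda=\frac{\lambda_0\,\sigma^2}{K^2s^{3/2}} .
\end{equation}

\subsection{The network as a moving front}

From now on we measure time in units of $K^2/\sigma^2$, and we write $[t_*,2t_*]$ for the record. Put $y_i=(1-V_i)/K$ and $C=1+1/K=N+\Delta$. Let $n_i(t)$ count the spikes of neuron $i$, and $n=\sum_in_i$. With new standard Brownian motions,
\begin{equation}\label{y}
y_i=z_i-n+Cn_i,\qquad dz_i=dB_i-b(y_i)\,dt,\qquad b(y)=\frac{K}{\sigma^2}(I-\gamma+\gamma Ky),
\end{equation}
and $z_i(0)=y_i(0)\in(0,C)$. Between avalanches $y_i>0$, so $b\ge b_0/N$ for a constant $b_0>0$. Since $C>N$, no neuron fires twice in one avalanche.

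Kicks lower $y_i$, and a reset leaves $y_i\le C$. Hence $y_i(t)-C$ is stochastically dominated by the maximum of a Brownian motion with drift $-b_0/N$, which is exponential with mean $N/(2b_0)$. Summing Eq.~\eqref{y} gives
\begin{equation}\label{balance}
\Delta\, n(t)=\sum_i\Big[y_i(t)-y_i(0)+\int_0^tb(y_i)\,dt'-B_i(t)\Big].
\end{equation}
Therefore $\Ex n(t)=O(N^2+t)$. Likewise, the number of spikes in any time interval of length at most $N^2$ has all its $L^p$ norms $O(N^2)$.

Equation~\eqref{balance} also shows that $K_c$ is the edge of stability. For $\Delta\le0$ its right side would tend to $+\infty$ while its left side is nonpositive, so infinitely many spikes must occur in a finite time.

We picture $n(t)$ as a \textit{front} moving on the real line among the \textit{points} $z_i+kC$, $k\in\mathbb Z$. The point with index $k$ represents the $(k+1)$th spike of neuron $i$, and it is \textit{spent} if $k<n_i$. A spike spends a point lying at or behind the front, and advances the front by one. Let $t(x)$ be the time of spike number $x$, and call the moment just after this spike \textit{stage} $x$. The point spent by spike $x$ lies at a position $\le x-1$ at time $t(x)$. Define
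\begin{equation}
F_t(x)=\sum_i\Big(\Big\lfloor\frac{x-z_i(t)}C\Big\rfloor+1\Big),\qquad
w_t(x)=\frac{Nx}C-F_t(x),\qquad h_t(x)=x-F_t(x)=w_t(x)+\frac{\Delta x}C .
\end{equation}
The function $F_t$ counts points. The \textit{landscape} $w_t$ has period $C$ and oscillation at most $N$. We call $h_t$ the \textit{deficit}.

With the front at $x$, let $G$ count the spent points ahead of it, which we call \textit{ghosts}. Let $Q$ count the unspent points at or behind it. Neuron $i$ contributes $n_i-\lfloor(x-z_i)/C\rfloor-1$ to $G-Q$, so at every stage and every time
\begin{equation}\label{GQ}
G-Q=h_t(x).
\end{equation}
At the end of a generation, $Q$ is the size of the next one. Between avalanches $Q=0$, so \textit{the front can rest only where $h_t\ge0$}.

\subsection{Conventions}

Fix $0<\eta\le\min(a-\frac12,\frac23-a)/1000$, and set
\[
L=(\log N)^2,\qquad H=N^{1/3+\eta},\qquad r_0=N^{0.7},\qquad R=N^{0.36}.
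\]
The symbol $\Ot(\cdot)$ hides a fixed power of $L$, and $\|\cdot\|$ is the supremum norm. Rounding to integers is omitted.

Unless a probability is stated, estimates hold \textit{with overwhelming probability}. This means that they fail with probability $O(N^{-D})$ for every $D$, uniformly in the initial state and in the time considered. Polynomially many such estimates hold together. For example, throughout any time window of length $N^3$,
\begin{equation}\label{basic}
y_i\le NL,\qquad \frac{b_0}N\le b(y_i)\le\frac{L^2}N,\qquad |B_i(t+r)-B_i(t)|\le L\sqrt{r+N^{-4}} .
\end{equation}
We estimate counts at fixed arguments by Bernstein's inequality: a sum of independent terms bounded by $c$, with variance at most $\mathsf v$, deviates from its mean by at most $L(\sqrt{\mathsf v}+c)$. The estimates on $w_t$, and on the count $\mathcal N$ below, extend to all arguments by a union bound over a grid of mesh $N^{-4}$. Between grid times no point moves by a unit, and our bounds are insensitive to such displacements.

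\section{The Clock of the Front}

The points are dependent only through their drifts. Given a time $t_0$, define \textit{free points} by $z_i^0(t)=z_i(t_0)+B_i(t)-B_i(t_0)$, and let $F^0,w^0,h^0$ be their counting function, landscape and deficit at time $t_0+\theta$. Conditionally on the past at $t_0$, the $z_i^0$ are independent. By Eq.~\eqref{basic}, each actual point lies to the left of its free copy by an amount
\begin{equation}\label{shift}
A_i\in[\,b_0\theta/N,\ L^2\theta/N\,].
\end{equation}
The conditional mean of $w^0$ is $\bar w=P_\theta w_{t_0}$, where $P_\theta$ is the heat semigroup, and the free points have intensity $\rho=N/C-\bar w'$. We always have $L\sqrt\theta\ll N$, so only one point of each neuron matters in any local count.

\subsection{Regularity of the landscape}

\begin{lemma}\label{reg}
For $t_0\ge N^2$ and $N\le\theta\le N^{3/2}$,
\[
\|\rho\|=\Ot(1),\quad \|\bar w''\|=\Ot(N^{-1}+\theta^{-3/4}),\quad
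\|w^0-\bar w\|=\Ot(\theta^{1/4}),\quad \|w_{t_0+\theta}-w^0\|=\Ot(\theta/N).
\]
\end{lemma}

\textit{Proof.} Allow any $\theta\in[N,N^2L^{-6}]$ for the moment, and put $\bar\rho=1+\|\bar w'\|$. For the standard normal distribution, the product of the two tails at a point is less than the density there. Hence $F^0(x)$ has conditional variance at most $\bar\rho\sqrt\theta$, and $\|w^0-\bar w\|=O(\bar\rho L\theta^{1/4})$. By Eq.~\eqref{shift}, $|F_{t_0+\theta}(x)-F^0(x)|$ is at most the number of free points in $(x,x+L^2\theta/N]$, which is $O(\bar\rho L^2\theta/N)$. Together,
\begin{equation}\label{onestep}
\|w_{t_0+\theta}-\bar w\|\le\bar\rho\,\epsilon(\theta),\qquad \epsilon(\theta)=O(L\theta^{1/4}+L^2\theta/N).
\end{equation}

It remains to bound the derivatives of $\bar w$. Put $\theta_k=2^k\theta$, $t_k=t_{k-1}-\theta_k$, $\bar w_k=P_{\theta_k}w_{t_k}$ and $\bar\rho_k=1+\|\bar w_k'\|$. Stop at the last $k$ with $\theta_k\le N^2L^{-6}$. We use $\|(P_\theta f)'\|\le\theta^{-1/2}\|f\|$ and $\|(P_\theta f)''\|\le\theta^{-1}\|f\|$. At the last index, the oscillation bound $N$ gives $\bar\rho_k=\Ot(1)$ and $\|\bar w_k''\|=\Ot(1/N)$. Next,
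\[
\bar w_{k-1}=P_{\theta_{k-1}}\bar w_k+P_{\theta_{k-1}}(w_{t_{k-1}}-\bar w_k),
\]
so Eq.~\eqref{onestep} yields
\[
\bar\rho_{k-1}\le\bar\rho_k\Big(1+\frac{\epsilon(\theta_k)}{\sqrt{\theta_{k-1}}}\Big),\qquad
\|\bar w_{k-1}''\|\le\|\bar w_k''\|+\frac{\bar\rho_k\,\epsilon(\theta_k)}{\theta_{k-1}} .
\]
Since $\sum_k\epsilon(\theta_k)/\sqrt{\theta_k}=O(1)$, every $\bar\rho_k$ is $\Ot(1)$. Summing the second inequality over the $O(\log N)$ indices completes the proof. \qed

We record four consequences, for $t\ge2N^2$.

(a) \textit{The landscape moves slowly.} If $N\le\theta\le N^{7/5}$ and $0\le t'-t\le\theta$, then $\|w_{t'}-w_t\|=\Ot(\theta/N+\theta^{1/4})$. Indeed, we may compare both with free points started at $t-\theta$, and the two means differ by at most $\theta\|\bar w''\|/2$.

(b) \textit{Its top descends.} For the same $\theta$, we have $\sup w_{t+\theta}\le\sup w_t-b_0\theta/C+\Ot(\theta^{1/4})$. This follows from $\sup\bar w\le\sup w_t$ and from $F_{t+\theta}(x)\ge F^0(x+b_0\theta/N)$.

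(c) \textit{Its top is wide.} Every period contains an interval of length $N^{2/3}$ on which $w_t\ge\sup w_t-\Ot(N^{1/3})$. To see this, take $\theta=N^{4/3}$ and expand $\bar w$ about its maximum.

(d) \textit{Near the top the intensity is critical.} Let $N\le\theta\le N^{4/3}$, $t=t_0+\theta$ and $w_t(x)\ge\sup w_t-4H$. Then
\begin{equation}\label{crit}
\rho=1+\Ot(H^{1/2}\theta^{-3/8})\quad\text{within distance }H^{1/2}\theta^{3/8}\text{ of }x .
\end{equation}
Indeed, $\sup\bar w-\bar w(x)\le5H$, which forces $\bar w'(x)^2\le10H\|\bar w''\|$. The bound on $\bar w''$ extends this estimate to the stated neighborhood.

We say that $x$ is \textit{high} at time $t$ if $w_t(x)\ge\sup w_t-3H$.

\subsection{Ghosts left by a straight line}

Let $\mathcal N(t,x,v,r)$ count the points that lie to the right of $x$ at time $t$, and were at or to the left of $x-1-vr'$ at time $t-r'$ for some $r'\in[0,r]$.

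\begin{lemma}\label{line}
Let $t\ge3N^2$, $r\in\{r_0,2r_0\}$ and $N^{1/5}\le1/v\le4H$. Then $\mathcal N=\Ot(1/v)$. If $x$ is high at time $t$, then $\mathcal N=(1+o(1))/(2v)$.
\end{lemma}

\textit{Proof.} Start the free points at $t-r-N$. By Eq.~\eqref{shift}, $\mathcal N$ lies between two counts of the same kind for the free points, with the thresholds shifted by $O(L^2)$. Only points within $2L\sqrt r$ of $x$ at time $t-r$ contribute, up to a negligible mean. Their intensity is $\Ot(1)$ by Lemma~\ref{reg}. If $x$ is high, it is $1+o(1)$ by (a) and (d).

For unit intensity, time reversal gives the mean count
\[
\Ex\max_{r'\le r}\big(B(r')-vr'\big)+O(L^2)=\frac{1+o(1)}{2v}.
\]
Here we used that $v^2r\to\infty$, and that the maximum over all $r'$ is exponential with mean $1/(2v)$. The fluctuation of the count is $\Ot(v^{-1/2})$. \qed

\subsection{Approach to the critical state}

Put $m(t)=\sup w_t+\Delta n(t)/C$. Then $h_t(x)\le m(t)$ for all $x\le n(t)$.

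\begin{lemma}\label{soc}
For $t\ge N^2L^{5/4}$ we have $m(t)\le H$.
\end{lemma}

\textit{Proof.} Put $\Theta=N^{4/3+\eta/2}$ and consider a window $[t,t+\Theta]$ with $t\ge3N^2$. By (a), the landscape changes in it by $o(H)$. Let $x_0$ be the least $x\ge n(t)$ with $\sup w_t+\Delta x/C\ge H/2$. We claim that
\begin{equation}\label{claim}
n(t+\Theta)\le x_0+\frac{b_0\Theta}{4\Delta}.
\end{equation}

Suppose not. The front then crosses a number of order at least $\Theta/N$ of periods beyond $x_0$. Discard the first $L^2$ of them. By (c), the rest contain a number of order at least $\Theta N^{-1/3}$ of stages $x$ with $h_{t(x)}(x)\ge H/4$.

Take $v=N^{-1/3-\eta/2}$. Call a stage of the window a \textit{record} if $\phi(x)=x-vt(x)$ is at least its value at all earlier stages of the window. The running maximum of $\phi$ rises only at records, by at most $1$ each time. Also, $\phi$ gains $1$ per stage and loses at most $v\Theta$ in total. Hence at most $v\Theta+1$ stages are not records. Since $v\ll N^{-1/3}$, one of the stages found above is a record. Call it $x$.

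A point spent in the window at time $t(x)-r$, no later than stage $x$, was then at a position $\le x-1-vr$. If $r>r_0$, it has since moved to the right by at most $2L\sqrt r<vr$, so it is not a ghost. Points spent before the window were at most $NL$ ahead of $n(t)$, by Eq.~\eqref{basic}. They are not ghosts either, because the front has advanced $L^2$ periods. Thus every ghost is counted by $\mathcal N(t(x),x,v,r_0)$, and
\[
H/4\le h_{t(x)}(x)\le G=\Ot(1/v)=o(H).
\]
This contradiction proves Eq.~\eqref{claim}.

Since $\Theta^{1/4}\ll\Theta/N$, Eq.~\eqref{claim} and (b) give
\[
m(t+\Theta)\le\max\big(m(t),H/2\big)-\frac{b_0\Theta}{2C}.
\]
Inside the window, $m\le\max(m(t),H/2)+o(H)$ by Eq.~\eqref{claim} and (a). At any time $m\le N+G\le2NL$, because $G\le\sum_iy_i/C$. So $m$ falls below $H/2$ within a time $O(N^2L)$, and afterwards it stays below $H$. \qed

From now on $t\ge2N^2L^{5/4}$. This covers the record, since $t_*$ is at least of order $N^2L^{3/2}$. Put $\delta=N^{1+14\eta}$. Lemma~\ref{soc} and (a) show that
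\begin{equation}\label{high}
x\le n(t')+C,\quad h_{t'}(x)\ge-H/2\quad\Longrightarrow\quad x\text{ is high at all times within }\delta\text{ of }t'.
\end{equation}
In particular, the front always rests at a high position, with $G\le H$. By Eq.~\eqref{crit}, it therefore rests only where the intensity is critical.

\subsection{The time spent per spike}

\begin{lemma}\label{clock}
Fix $0<\varepsilon\le1/2$, and let $N^{1/5}\le g\le H$.

(i) If $h_t(n(t))\le g$ throughout $[t_1,t_2]$, then $t_2-t_1\le2(1+\varepsilon)g\,[n(t_2)-n(t_1)+1]+r_0$.

(ii) Every ghost was spent less than $2r_0$ ago, and lies less than $R$ ahead of $n(t-)$. Consequently $h=-Q\le0$ from the $R$th spike of an avalanche onward, and $h=0$ at the end of a large avalanche.

(iii) If $h_{t(x)}(x)\ge g$ at all stages $x_1\le x\le x_2$, then $t(x_2)-t(x_1)\ge2(1-\varepsilon)g\,(x_2-x_1)-2r_0$.
\end{lemma}

\textit{Proof.} (i) Take $1/v=2(1+\varepsilon)g$, and choose $t\in[t_1,t_2]$ at which $n(t)-vt$ is within $1$ of its infimum. Suppose that $t\ge t_1+r_0$. Then $n(t-r')\ge n(t)-1-vr'$ for all $r'\le r_0$, so every point counted by $\mathcal N(t,n(t),v,r_0)$ is a ghost. Lemma~\ref{line} gives $G>g$, contrary to the hypothesis. Hence $t<t_1+r_0$, and $n(t_2)-vt_2\ge n(t_1)-v(t_1+r_0)-1$, as required.

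(ii) Part (i) with $g=H$ shows that the front advances by at least $(r-r_0)/(3H)-1$ in a time $r$. For $2r_0\le r\le N^{3/2}$ this exceeds $2L\sqrt r$, so a point spent a time $r$ ago is behind the front. Older spent points were at most $NL$ ahead of the front at time $t-N^{3/2}$, and it has since advanced much further. The remaining points have moved to the right by at most $2L\sqrt{2r_0}<R$ since they were spent. Those spent in the current avalanche are not ghosts. The last assertion follows from Eq.~\eqref{GQ}.

(iii) Take $1/v=2(1-\varepsilon)g$. Let $x$ maximize $\phi(x)=x-vt(x)$ over the stages $x\le x_2$ with $t(x)\ge t(x_1)-2r_0$. Suppose that $x\ge x_1$. By (ii) and maximality, every ghost at stage $x$ is counted by $\mathcal N(t(x),x,v,2r_0)$. Since $x$ is high, Lemma~\ref{line} gives $h\le G<g$, a contradiction. Hence $x<x_1$, and $\phi(x_2)\le x_1-v(t(x_1)-2r_0)$. \qed

Thus the front spends a time close to $2h$ per spike where the deficit is positive, and no time where it is negative. This is the origin of $\mathcal U$ in Eq.~\eqref{triple}.

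\section{Neural Avalanches}

We must now show that the deficit looks Brownian after a typical large avalanche. The difficulty is that the dynamics chooses the time and the level at which the landscape is crossed. We therefore obtain estimates that hold at all times and all levels together. We then show that large avalanches are numerous enough to make the errors negligible.

\subsection{The deficit as a random walk}

Put
\[
\theta_s=N^{1-\eta}\sqrt s,\qquad \kappa=N^{-\eta/4}\sqrt s,\qquad \ell=sN^{45\eta}.
\]
Fix a deterministic time $t$, and let $h^0$ be the deficit at time $t$ of the free points started at $t_0=t-\theta_s$. By Lemma~\ref{reg}, (a), and $a>1/2$,
\begin{equation}\label{static}
\|h_{t'}-h^0\|=\Ot(\theta_s/N+\delta^{1/4})\le\kappa/10\qquad\text{for }t\le t'\le t+\delta .
\end{equation}

Divide the line into \textit{cells} of length $C/4$, and condition on the past at $t_0$. For a given cell, keep for each neuron the point that is nearest to the center of the cell at time $t_0$. The free positions $\zeta_i$ of these points at time $t$ are independent Gaussians of variance $\theta_s$. Within distance $C/8$ of the cell,
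\[
h^0(x)=x-\#\{i:\zeta_i\le x\}+\text{const},
\]
where the constant is determined by the past at $t_0$. We use this expression to define $h^0$ there.

Read the line from left to right. The counting process has the continuous compensator $\Lambda(x)=\sum_i\int_{-\infty}^{x\wedge\zeta_i}r_i$, where $r_i$ is the hazard rate of $\zeta_i$. By the time-change theorem \cite{BN}, it equals $\Pi(\Lambda(x))$ for a unit-rate Poisson process $\Pi$, continued independently beyond $\Lambda(\infty)$. Stopping points $X$ correspond to stopping times $\Lambda(X)$ for $\Pi$. Write $\Xi_\chi(u)=u-\Pi(\chi+u)+\Pi(\chi)$.

\begin{lemma}\label{poisson}
For all $X$ in the cell that are high at time $t$, and all $0\le u\le\ell$,
\[
|\Lambda(X+u)-\Lambda(X)-u|\le\kappa,\qquad |h^0(X+u)-h^0(X)-\Xi_{\Lambda(X)}(u)|\le\kappa .
\]
\end{lemma}

\textit{Proof.} Put $\omega=2/3-a$, and first fix $X$ and $u$. The increment of $\Lambda$ is a sum of independent nonnegative terms with total mean $\int_X^{X+u}\rho$. Points centered farther than $L\sqrt{\theta_s}$ from $X$ have a total mean smaller than any power of $1/N$, and Markov's inequality removes them. For the others, the Gaussian hazard rate is $O(L/\sqrt{\theta_s})$ on the interval, because $\ell\le\sqrt{\theta_s}$. Bernstein's inequality gives a deviation $\Ot(\ell\theta_s^{-1/4})$. Monotonicity makes this uniform in $X$ and $u$.

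If $X$ is high, Eq.~\eqref{crit} applies on $[X,X+\ell]$. The total error in the first inequality is then
\[
\Ot\big(\ell\theta_s^{-1/4}+\ell H^{1/2}\theta_s^{-3/8}\big)=\Ot\big(\sqrt s\,N^{46\eta-5\omega/16}\big)\le\sqrt s\,N^{-\omega/4}.
\]
Finally, $\Lambda(\infty)\le2N$, being a sum of $N$ independent unit exponentials. In $[0,3N]$, the process $\Pi$ has $O(d+L)$ jumps in every interval of length $d$. Since $N^{-\omega/4}\sqrt s\ll\kappa$, the second inequality follows. \qed

\subsection{Large avalanches are abundant}

We first exclude that the leak flattens the top of the landscape.

\begin{lemma}\label{rough}
At time $t$, every interval of length $N^{2/3+12\eta}$ contains a position that is not high.
\end{lemma}

\textit{Proof.} In this proof, start the free points at $t-\theta$ with $\theta=N^{4/3+8\eta}$. No point moves by more than $d=2L\sqrt\theta$ during this time. The given interval contains $N^{7\eta}$ disjoint blocks of length $7d$. In one of them the front, taken modulo $C$, spends a time at most $\theta N^{-7\eta}$. Let $Z$ be the central seventh of this block.

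Consider the points that end within $d$ of $Z$. They stay at least $d>R$ away from the ends of the block. While the front is outside the block, Lemma~\ref{clock}(ii) shows that their $y_i$ are their forward distances from the front modulo $C$. These differ by at most $7d$. As $b'=O(N^{-2})$, the shifts $A_i$ of these points differ from a common value $A$ by
\[
O(\theta d/N^2)+L^2\theta N^{-1-7\eta}=\Ot(H).
\]
Since $\rho=\Ot(1)$, it follows that $F_t(x)=F^0(x+A)+\Ot(H)$ on $Z$.

Now partition the line into intervals of length $\ell_1=N^{2/3+3\eta}$. A free point falls in a given interval with probability at most $N^{-\eta}$, so the variance of its count is asymptotic to the mean. If the mean is at least $\ell_1$, the count exceeds $\ell_1+\sqrt{\ell_1}$ with probability bounded below, by the central limit theorem. Otherwise it is below $\ell_1-\sqrt{\ell_1}$ with probability bounded below, by the same theorem or, for a mean below $\ell_1/2$, by Markov's inequality.

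Counts of independent points in disjoint intervals are negatively associated \cite{DR}. So the probability that none of several upper deviations occurs is at most the product of the individual probabilities, and likewise for lower deviations. Among $N^\eta$ consecutive intervals, at least half are of one type. With overwhelming probability, every such run therefore contains a count that differs from $\ell_1$ by $\sqrt{\ell_1}$ or more.

The set $Z+A$ contains such a run. Hence $w_t$ oscillates on $Z$ by at least $N^{1/3+3\eta/2}/2>3H$. \qed

\begin{lemma}\label{many}
With probability tending to one, the record contains at least $\frac12t_*N^{-1+\eta}$ large avalanches.
\end{lemma}

\textit{Proof.} Cut the record into slots $[t,t+\delta)$. It suffices to show that, on average over the slots, a slot contains $N^{15\eta}$ large avalanches with probability $1-o(1)$.

Since $\Ex n(2t_*)=O(t_*)$, the number of spikes in $[t-\theta_s,t+\delta]$ has mean $O(\theta_s)$ on average over the slots. By Markov's inequality we may assume that it is at most $\theta_sN^{\eta/2}$. Take four consecutive reference cells, beginning with the one that contains $n(t-\theta_s)$, and let $\hat x$ be the representative of $x$ modulo $C$ in them. These cells are determined by the past at $t_0$. For the positions $x$ swept during the slot, $\Delta|x-\hat x|/C=O(N^{-\eta/2}\sqrt s)$. Hence Eq.~\eqref{static} gives
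\begin{equation}\label{ref}
|h_{t'}(x)-h^0(\hat x)|\le\kappa/2\qquad\text{for }t\le t'\le t+\delta .
\end{equation}

In each reference cell define \textit{entries} $Y_1<Y_2<\cdots$ as follows. The first is the first position with $|h^0|\le\kappa$, and $Y_{j+1}$ is the first such position at or after $Y_j+2\ell$. Entries are high by Eq.~\eqref{high}. So, by Lemma~\ref{poisson}, the stopping times $\chi_j=\max(\Lambda(Y_j),\chi_{j-1}+\ell)$ equal $\Lambda(Y_j)$. Here $\chi_1=\Lambda(Y_1)$, and $Y_j=\infty$ if there is no such entry. The walks $\Xi_{\chi_j}$ on $[0,\ell]$ are independent and identically distributed.

Call an entry \textit{rich} if its walk has $N^{15\eta}$ stretches of length $2s$ below $-\sqrt s$, separated by visits above $\sqrt s$. This has probability $1-o(1)$. To see it, let a round consist of reaching $2\sqrt s$, then reaching $-2\sqrt s$, and then waiting for a time $2s$. Each round produces a stretch with probability bounded below, and it lasts longer than $us$ with probability $O(u^{-1/2})$. The $O(N^{15\eta})$ rounds needed therefore take a time of order $sN^{30\eta}\ll\ell$ in probability.

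Thus, with probability $1-o(1)$, the first entry of each cell is rich if it exists, and so is one of any $L$ consecutive entries of a cell. Suppose that the front sweeps a copy of $[Y,Y+\ell]$ for a rich entry $Y$. It cannot rest in a low stretch, so each stretch lies inside a large avalanche. By Lemma~\ref{clock}(ii), different stretches lie in different avalanches. It remains to show that such a copy is swept.

If the front advances by $2C$ or more in the slot, it sweeps a copy of every such interval. Moreover an entry exists. Indeed, $h^0\ge-\kappa/2$ at the representative of $n(t)$, while $h^0<-\kappa$ somewhere in the reference cells by Lemma~\ref{rough} and Eq.~\eqref{high}, and $h^0$ has unit jumps.

Otherwise the swept interval meets at most nine cells. If one of them contains $L+2$ swept copies of entries, we are done. If none does, the part of the swept interval where $|h^0(\hat x)|\le\kappa$ is covered by $O(L)$ intervals of length $2\ell$. The rest consists of $O(L)$ intervals, on each of which $h^0(\hat x)<-\kappa$ or $h^0(\hat x)>\kappa$ throughout. By Eq.~\eqref{ref}, the front spends no time in those of the first kind. Those of the second kind are high, so they are shorter than $N^{2/3+12\eta}$. Lemma~\ref{clock}(i) with $g=H$ bounds the total time by $O(LHN^{2/3+12\eta})=o(\delta)$. This is impossible, since the slot lasts $\delta$. \qed

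\subsection{From excursions to avalanches}

The next step is deterministic. Call a continuous path $W$ on $[0,M]$ with $W(0)=0$ \textit{regular} if it has three properties. It completes $k+1$ long excursions before $M$. It has no negative excursion of length exactly $1$, even an unfinished one. Every neighborhood of each of its zeros in $[0,M)$ contains a point where $W>0$. A Brownian path is regular with probability tending to one as $M\to\infty$.

Call an integer $x$ a \textit{candidate} if $h^0(x)\ge-\kappa$ and $h^0\le\kappa$ at all integers of $[x-s+R,x]$. By Lemma~\ref{clock}(ii) and Eq.~\eqref{static}, the last stage of every large avalanche occurring in $[t,t+\delta]$ is a candidate.

\begin{lemma}\label{cont}
Consider a sequence of realizations, with $N\to\infty$, in which Lemma~\ref{clock} and Eq.~\eqref{static} hold. Suppose that the front crosses $[X,X+Ms]$ during $[t,t+\delta]$, and that $h^0(X+su)/\sqrt s$ converges uniformly to a regular path $W(u)$. Then the first $k+1$ long excursions of $W$ correspond to consecutive large avalanches. The first $k$ rescaled triples converge to those of Sec.~\ref{sec:ml}. The first of these avalanches ends within $o(s)$ of the first candidate at or after $X+s/2$.
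\end{lemma}

\textit{Proof.} The front cannot rest where $W<0$, so any compact part of a negative excursion eventually lies in a single avalanche. By Lemma~\ref{clock}(ii) and $R=o(s)$, no avalanche covers an interval on which $W>0$. Regularity then shows that the endpoints of this avalanche converge to those of the excursion. Conversely, a large avalanche starting after $X$ covers, in the limit, an interval of length at least $1$ on which $W\le0$. That interval belongs to a long excursion. This identifies the avalanches and their sizes.

Inside such an avalanche $G$ does not increase, so every generation has size $Q=G-h=o(s)$. In its middle half, a generation starting after stage $X+su$ has size $Q=-h=\sqrt s\,(|W(u)|+o(1))$. The number of generations, divided by $\sqrt s$, therefore converges to $\mathcal T_j$.

For the waiting time, cut the gap between two long excursions into finitely many short intervals. On each of them apply Lemma~\ref{clock}(i) with $g=(\max W_++\varepsilon)\sqrt s$. On those with $\min W>2\varepsilon$, apply Lemma~\ref{clock}(iii) with $g=(\min W-\varepsilon)\sqrt s$. Since $r_0=o(s^{3/2})$, the waiting time divided by $s^{3/2}$ is squeezed between Riemann sums for $2\int W_+$. Letting the mesh and $\varepsilon$ tend to zero gives $\mathcal U_j$.

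Finally, a limit $u\ge1/2$ of rescaled candidates has $W(u)=0$ and $W\le0$ on $[(u-1)_+,u]$. Since $W$ takes positive values arbitrarily near $0$, this makes $u$ the right end of a long excursion. The end of the first avalanche is itself a candidate, which proves the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm}}

Let $O\subset\mathbb R^{3k}$ be open, let $\varepsilon>0$, and put $q=\nu^{\otimes k}(O)$. Choose an integer $M$ and a compact set $\mathcal K$ of regular paths whose first $k$ triples lie in $O$, with Wiener measure at least $q-\varepsilon$. By compactness and Lemma~\ref{cont}, there is $\zeta>0$ such that the following holds for large $N$. Suppose that the front crosses $[X,X+Ms]$ during $[t,t+\delta]$, and that $h^0(X+s\,\cdot)/\sqrt s$ is within $2\zeta$ of $\mathcal K$. Then a large avalanche ends in this interval, within $s/8$ of the first candidate at or after $X+s/2$, and its $k$-tuple lies in $O$.

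Cut the record into slots $[t,t+N)$. A \textit{piece} is a nonempty set consisting of all the stages that belong to one slot and one cell. The number $P$ of pieces is $O(t_*/N+n(2t_*)/C)$, so $\Ex P=O(t_*/N)$.

For a given slot and cell, let $X_1$ be the first candidate in the cell, and $X_{j+1}$ the first one at or after $X_j+s/2$. These are stopping points. Define the stopping times $\chi_1=\Lambda(X_1)$ and $\chi_j=\max(\Lambda(X_j),\chi_{j-1}+s/4)$, with $X_j=\infty$ if it does not exist. Call $j$ \textit{good} if $\Xi_{\chi_j}(s\,\cdot)/\sqrt s$ is at distance less than $\zeta$ from $\mathcal K$. By Donsker's theorem, this has probability at least $q-2\varepsilon$ for large $N$.

Within each residue class of $j$ modulo $4M$, these events concern successive disjoint segments of $\Pi$, so they are independent. Hoeffding's inequality, applied to each class, shows with overwhelming probability that
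\begin{equation}\label{good}
\text{any }J\text{ consecutive indices }j\le N\text{ include at least }(q-3\varepsilon)J-L^2\text{ good ones.}
\end{equation}
With overwhelming probability the front moves by at most $N^3$ during $[t_0,t+N]$. A union bound therefore gives Eq.~\eqref{good} for every cell that it visits. This removes the dependence between the landscape and the level at which it is crossed.

In a visited cell all the $X_j$ are high, by Eq.~\eqref{high}. Hence Lemma~\ref{poisson} gives $\chi_j=\Lambda(X_j)$. Since $|h^0(X_j)|\le\kappa=o(\sqrt s)$, it also shows that, for good $j$, the rescaled deficit after $X_j$ is within $2\zeta$ of $\mathcal K$.

Suppose that a piece contains $J$ of the $X_j$. The end of a large avalanche in the piece lies in some $[X_j,X_j+s/2)$, and two such ends are at least $s$ apart. So at most $J+1$ large avalanches end in the piece. On the other hand, $[X_j,X_j+Ms]$ lies in the piece for all but the last $2M+1$ of its indices. Each remaining good index yields an avalanche ending in the piece, with its $k$-tuple in $O$. These avalanches are distinct, because they end within $s/8$ of distinct points $X_{j+1}$.

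Let $\mathcal A$ be the number of large avalanches in the record, and $\mathcal A_O$ the number whose $k$-tuple lies in $O$. Summing over the pieces gives
\begin{equation}\label{final}
\mathcal A_O\ge(q-3\varepsilon)\,\mathcal A-O(L^2P)-\mathcal E .
\end{equation}
Here $\mathcal E$ counts the spikes in slots for which one of the overwhelming estimates fails. The Cauchy--Schwarz inequality and the moment bound after Eq.~\eqref{balance} give $\Ex\mathcal E=o(t_*/N)$. By Lemma~\ref{many}, the last two terms of Eq.~\eqref{final} are $o(\mathcal A)$ in probability.

Thus, for every open $O$ and every $\varepsilon>0$, we have $\mathcal A_O/\mathcal A\ge\nu^{\otimes k}(O)-4\varepsilon$ with probability tending to one. Applying this to a countable base closed under finite unions, the portmanteau theorem gives weak convergence in probability. Restoring the unit of time $K^2/\sigma^2$ completes the proof. \qed

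\section{Concluding Remarks}

We have shown that the coincidence observed numerically in \cite{Source} is exact in the globally coupled LIFM. In the critical window, the network brings itself to a state in which the deficit met by the front is locally Brownian. Its negative excursions are the avalanches, with $\tau=3/2$, $\beta=2$ and $1/z=2$. The areas of its positive excursions are the waiting times, and selecting the large avalanches turns them into an ML renewal process with $\alpha=1/3$. No parameter is fitted, and the initial state is not prepared.

The result also identifies the role of the noise. The input and the leak are absent from Eq.~\eqref{main}, whose scale is proportional to $\sigma^2$. The index $1/3$ comes from the $1/(2v)$ neurons that diffuse away from a front of speed $v$ after firing. The scale obeys $\lambda\propto s^{-3/2}$, which can be tested by changing the avalanche threshold. Since $1/\lambda\to0$ as $N$ grows, a simulation with a fixed time step will not resolve this regime in a large network.

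The theorem has definite limits. It concerns global coupling and a reset that keeps the overshoot, so it does not establish the lattice exponents reported in \cite{Source}. Its events are the large avalanches rather than all firings, and its durations refer to the middle half of an avalanche. We have not treated thresholds outside $N^{1/2}\ll s\ll N^{2/3}$ or discrete noise, and we have not excluded scale-free behavior at couplings below the window \eqref{window}. The most natural next question is whether the index $1/3$ survives on a lattice of sufficiently high dimension.

\end{document}
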